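\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\htau}{\widehat\tau}
\newcommand{\Cout}{C^{\mathrm{out}}}
\newcommand{\Cin}{C^{\mathrm{in}}}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[A short proof of the epidemic shape theorem]
{A short proof of the shape theorem for an epidemic model in dimension $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andjel, Chabot and Saada on the
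asymptotic shape of a supercritical susceptible-infected-recovered epidemic on
$\Z^d$, $d\ge3$, with arbitrary random durations of infection. It rests on one
local percolation estimate, which comes from a renormalization with overlapping
boxes where each renormalized bond is crossed in a single step. Ergodic theorems
and Morrey's inequality then yield the shape, with no study of chemical distances.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In the general epidemic model of \citet{Mo77,Mo78}, every site of $\Z^d$ is
healthy, infected or immune. An infected site remains so for a random duration,
during which it sends germs to each of its neighbors at rate $\lambda$, and it is
immune ever after. A healthy site becomes infected when it receives a germ. The
epidemic starts from one infected site in a healthy population.

One first asks whether the infection can survive. It cannot when $d=1$
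\citep{Ke}, whereas for $d\ge2$ it does so with positive probability above a
critical rate $\lambda_c$ \citep{Ku}. Kuulasmaa's proof encodes the epidemic in an
oriented percolation model, the locally dependent random graph, where bonds
leaving the same site are correlated.

One next asks how a surviving epidemic spreads. For $d=2$, \citet{CD} showed that
it grows linearly with a deterministic convex shape, and \citet{Zh} allowed finite
range contamination. Both arguments use open circuits, hence planarity. For
$d\ge3$, \citet{Ch} treated constant durations of infection, and the general case
is due to \citet{ACS}. Their proof is the only one that we know of. It adapts the
dynamic renormalization of \citet{GM}, steering through up to eight successive
seeds for each renormalized bond and keeping track of the lengths of paths. From
this it derives tail bounds for the chemical distance, builds a random
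neighborhood of each site, and controls the travel times between neighborhoods in
a family of cones. It also imports two exponential decay theorems, for subcritical
clusters and for finite supercritical clusters.

In this paper we prove the same theorem, under the same hypotheses, by a much
shorter route. There are two simplifications.

The first is in the renormalization. We place boxes of radius $2N$ on a grid of
mesh $N$. They overlap so much that, wherever a seed lies in a box, either it is
already in the next box, or one of the symmetric sectors around it is entirely
contained in that box. A single step therefore crosses a renormalized bond, in any
direction, and Peierls' argument gives connections in slabs at once.

The second is that linear growth need not be proved by percolation arguments. We
only show that a large outgoing cluster and a large incoming cluster that come
close to each other are joined locally, and we bound the time this takes crudely,
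through the volume of a box. This gives a stationary subadditive process whose
increments have all their moments. By the ergodic theorem and Morrey's inequality
its rescalings are equicontinuous, so its radial limits are automatically uniform.
Chemical distance bounds, random neighborhoods, cones and the two imported decay
theorems are no longer needed.

Several ingredients are borrowed. Seeds, sprinkling and the use of symmetry come
from \citet{BGN} and \citet{GM}. Giving each block its own independent sprinkling,
with bounded overlap, follows \citet{MT}. The comparison that ends the proof of
Lemma~\ref{lem:step} is that of \citet{GM}, in a form close to
\citet[Lemma 4.3]{DERST}; the latter paper contains a new proof of percolation in
slabs for unoriented independent bonds. Joining clusters in successive shells is
classical \citep[Chapter 7]{Gr}, and shells also appear in \citet{ACS}. Projecting
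sites on the infinite cluster is done by \citet{CT}. That stationarity and moments
suffice for a shape theorem was shown, for symmetric distances, by \citet{Bo} and
\citet{Bj}, and Morrey's inequality is combined with the ergodic theorem in
stochastic homogenization, see for instance \citet{AS}.

Section~\ref{sec:model} contains the definitions, the theorem and the classical
tools that we use. The local estimate is derived in Section~\ref{sec:perc}, and
the shape theorem in Section~\ref{sec:shape}. The renormalization is carried out
in full in Appendix~\ref{sec:app}.

\section{The set-up: definitions and results}\label{sec:model}

Fix $d\ge3$. We write $o$ for the origin, $(\e_1,\dots,\e_d)$ for the canonical
basis, $\|\cdot\|$ for the supremum norm, and $x\sim y$ when $x,y\in\Z^d$ are
nearest neighbors. Let $B_x(r)=\{y\in\Z^d:\|y-x\|\le r\}$ and $B(r)=B_o(r)$.

The model is built from independent random variables $T_x$ and $e(x,y)$, indexed
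by the sites and by the ordered pairs of neighbors. The duration of infection
$T_x$ takes values in $[0,\infty]$; its law does not depend on $x$, and is
arbitrary subject to $P(T_x=0)<1$. The delay $e(x,y)$ before $x$ first sends a
germ to $y$ is exponential with parameter $\lambda$. The oriented bond $(x,y)$ is
\emph{open} if $e(x,y)<T_x$. The set $S_x$ of open bonds leaving $x$ is the
\emph{star} of $x$, and it is \emph{full} if it has $2d$ elements. Stars of
distinct sites are independent.

We write $x\to y$ if a path of open oriented bonds, possibly of length zero, leads
from $x$ to $y$. We say that $x\to y$ \emph{within} $A$ if the path can be chosen
with all its sites, except possibly the last, in $A$. This event depends only on
the stars of the sites of $A$. Set
\[
\Cout_x=\{y:x\to y\},\qquad \Cin_x=\{y:y\to x\},\qquad
C^\infty=\{x:|\Cout_x|=|\Cin_x|=\infty\},
\]
and let $\lambda_c=\inf\{\lambda:P(|\Cout_o|=\infty)>0\}$. This is the critical
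value of \citet{ACS}. They show that incoming clusters have the same threshold,
which we do not use.

The passage time of a path is the sum of the variables $e(\cdot,\cdot)$ along it.
The \emph{travel time} $\tau(x,y)$ is the infimum of the passage times of the open
paths from $x$ to $y$, with $\inf\emptyset=\infty$. It satisfies the triangle
inequality. In the epidemic started from $o$, site $z$ is infected at time
$\tau(o,z)$ and recovers $T_z$ later. Thus the sets of infected and of immune
sites at time $t$ are
\[
\Upsilon_t=\{z:\tau(o,z)\le t<\tau(o,z)+T_z\},\qquad
\Xi_t=\{z:\tau(o,z)+T_z\le t\}.
\]

\begin{theorem}[{\citealp[Theorem 2.2]{ACS}}]\label{th:shape}
Let $\lambda>\lambda_c$. There is a deterministic compact convex set
$D\subset\R^d$, with $o$ in its interior, such that for every $\eps\in(0,1)$,
almost surely for all large $t$,
\begin{equation}\label{eq:shape}
(1-\eps)tD\cap\Cout_o\ \subset\ \Xi_t\cup\Upsilon_t\ \subset\
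(1+\eps)tD\cap\Cout_o .
\end{equation}
If moreover $E(T_o^d)<\infty$, then almost surely for all large $t$,
\begin{equation}\label{eq:ring}
\Upsilon_t\ \subset\ (1+\eps)tD\setminus(1-\eps)tD .
\end{equation}
\end{theorem}

\begin{remark}\label{rk:site}
Suppose that $T_o$ takes only the values $0$ and $\infty$. Then, whatever
$\lambda$, the set $\Cout_o$ is infinite exactly when $o$ lies in an infinite
cluster of the site percolation $\{x:T_x=\infty\}$. Let $p$ be its density and
$p_c$ its critical density. Our proof covers $p>p_c$. If $p<p_c$, then
$\lambda_c=\infty$ and there is nothing to prove. The same holds if $p=p_c$, by
the recent theorem that critical site percolation on $\Z^d$, $d\ge3$, has almost
surely no infinite cluster (\citealp{BRL}, building on \citealp{KN}; see also
\citealp[Section 1.3]{BR}). That theorem serves only to discard this one law. The
argument of \citet{ACS} does not reach the laws of this remark, since their
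Lemma~A.2 needs a point of $(0,\infty)$ in the support of $T_o$.
\end{remark}

We use four classical results.
\begin{itemize}
\item \emph{Harris' inequality} \citep{Ha}. Events that are all increasing, or all
decreasing, in a family of independent real variables are positively correlated.
It applies to events monotone in the set of open bonds, since this set is
increasing in the variables $T_x$ and $-e(x,y)$.
\item \emph{Kingman's theorem} \citep[Section 1.5]{Kr}. Let $\theta$ be measure
preserving and ergodic, and let $X_k\ge0$ be integrable with
$X_{j+k}\le X_j+X_k\circ\theta^j$. Then $X_k/k\to\lim_k E(X_k)/k$ almost surely.
\item \emph{Wiener's ergodic theorem} \citep[Chapter 6]{Kr}. The averages over
$B(M)$ of an integrable stationary field on $\Z^d$ have almost surely a finite
limit as $M\to\infty$.
\item \emph{Morrey's inequality} \citep[Theorem 9.12 and its proof]{Br}. There is
a constant $C_d$ such that every Lipschitz function $h$ on $Q=[-1,1]^d$ satisfies
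\[
|h(u)-h(v)|\le C_d\,\|u-v\|^{1/2}\Big(\int_Q|\nabla h|^{2d}\Big)^{1/(2d)},
\qquad u,v\in Q .
\]
\end{itemize}
In the rest of the paper $\lambda>\lambda_c$ is fixed. Constants depend only on
$d$, $\lambda$ and the law of $T_o$.

\section{Percolation estimates}\label{sec:perc}

The aim of this section is Proposition~\ref{prop:good}, which is all that
Section~\ref{sec:shape} needs from percolation. We start from connections in
finite slabs. A \emph{square of mesh $N$} is a set
\[
\Gamma=\{x+jN\e_i+j'N\e_{i'}:\ j,j'=0,\dots,\ell\},
\qquad x\in\Z^d,\quad i\ne i',\quad \ell\ge1,
\]
and its \emph{slab} is $\bigcup_{a\in\Gamma}B_a(5N)$. The next result is proved in
Appendix~\ref{sec:app}.

\begin{theorem}\label{th:slab}
There exist an integer $N\ge1$ and $\delta\in(0,1)$ with the following property.
If $\Lambda$ is the slab of a square of mesh $N$, if $u\in\Lambda$, and if $v$
belongs or is adjacent to $\Lambda$, then
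$P(u\to v\text{ within }\Lambda)\ge\delta$.
\end{theorem}

Fix such $N$ and $\delta$. For an integer $R\ge6$, consider the shell
\[
\Sigma_R=\{x\in\Z^d:(R-5)N\le\|x\|\le(R+5)N\}.
\]

\begin{lemma}\label{lem:shell}
If $u\in\Sigma_R$ and $v$ is adjacent to $\Sigma_R$, then
$P(u\to v\text{ within }\Sigma_R)\ge\delta^{d+1}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shell}]
The shell is the union of the boxes $B_a(5N)$ over
$G=\{a\in N\Z^d:\|a\|=RN\}$. Choose $a,b\in G$ with $u\in B_a(5N)$ and $v$
adjacent to a site of $B_b(5N)$. A \emph{move} in $G$ resets one coordinate while
another coordinate equals $\pm RN$. Since $d\ge3$, we can let a third coordinate
vary, so both ends of a move lie in a square of mesh $N$ contained in $G$.

At most $d+1$ moves lead from $a$ to $b$. Indeed, let $|a_i|=|b_j|=RN$. After at
most one move we may assume that $i\ne j$. We then replace the coordinates of $a$
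by those of $b$ one at a time, the $i$-th last. Apply Theorem~\ref{th:slab} to
each move, with $u$ in place of the first point and $v$ in place of the last, and
conclude by Harris' inequality.
\end{proof}

\begin{definition}\label{def:good}
For an integer $n\ge4$, a site $x$ is \emph{$n$-good} if
\begin{itemize}
\item[(i)] $B_x(n/2)$ meets $C^\infty$;
\item[(ii)] $\tau(y,z)\le(5n)^{d+1}$ for all $y,z\in B_x(n)$ such that neither
$\Cout_y$ nor $\Cin_z$ is contained in $B_x(2n)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:good}
There are $C,c>0$ such that $P(x\text{ is not $n$-good})\le C\exp(-cn)$ for all
$x\in\Z^d$ and $n\ge4$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
We may take $x=o$.

\emph{(i)} Let $H=\Z^2\times\{-5N,\dots,5N\}^{d-2}$. By Theorem~\ref{th:slab} and
Harris' inequality, for each $k$ we have $o\to kN\e_1\to o$ within $H$ with
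probability at least $\delta^2$. The event that this holds for infinitely many $k$
therefore has probability at least $\delta^2$. It implies $o\in C^\infty$, and it
depends only on the stars in $H$. Its translates by $11Nj\e_3$,
$0\le j\le n/(22N)$, are independent. Hence (i) fails with probability at most
$(1-\delta^2)^{n/(22N)}$.

\emph{(ii)} Fix $y,z\in B(n)$. For $r\ge n$, let $A(r)$ be the event that, within
$B(r)$,
\[
y\to u\ \text{ for some $u$ of norm }r+1,\qquad
v\to z\ \text{ for some $v$ of norm }r,\qquad y\not\to z .
\]
These events decrease with $r$, and $A(r)$ depends only on the stars in $B(r)$.
Suppose that $r+1=(R-5)N$ for an integer $R$, so that
$\Sigma_R\subset B(r+11N)\setminus B(r)$. Condition on stars in $B(r)$ for which
$A(r)$ occurs, and choose $u,v$ as above. Then $u\in\Sigma_R$ and $v$ is adjacent
to $\Sigma_R$. If $u\to v$ within $\Sigma_R$, then $A(r+11N)$ fails. So
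Lemma~\ref{lem:shell} gives
\[
P(A(r+11N))\le(1-\delta^{d+1})\,P(A(r)),
\]
and by iteration $P(A(2n))\le(1-\delta^{d+1})^{n/(11N)-2}$.

Now take a union bound over the pairs $y,z\in B(n)$ and over the bonds starting in
$B(2n)$. Outside an event whose probability is exponentially small in $n$, the
event $A(2n)$ fails for every pair and $e(\cdot,\cdot)\le n$ on each of these
bonds. In that case, if neither $\Cout_y$ nor $\Cin_z$ is contained in $B(2n)$,
then $y\to z$ within $B(2n)$. A self-avoiding path realizing this has at most
$|B(2n)|\le(5n)^d$ bonds, so $\tau(y,z)\le n(5n)^d$.
\end{proof}

\section{The shape theorem}\label{sec:shape}

\subsection{Projection on $C^\infty$}

By Proposition~\ref{prop:good}, $C^\infty$ is almost surely nonempty. For
$x\in\Z^d$, let $x^*$ be the site of $C^\infty$ that minimizes $\|x^*-x\|$, ties
being broken by the lexicographic order of $x^*-x$. Define
\[
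\htau(x,y)=\tau(x^*,y^*),\qquad
g(x)=\max_{y\sim x}\,\max\{\htau(x,y),\htau(y,x)\}.
\]
These definitions commute with translations. The function $\htau$ satisfies the
triangle inequality, and it agrees with $\tau$ on $C^\infty\times C^\infty$.

\begin{lemma}\label{lem:moments}
All the moments of $g(o)$ are finite.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Suppose that $o$ is $n$-good and $y\sim o$. By Definition~\ref{def:good}(i),
$\|o^*\|\le n/2$ and $\|y^*\|\le n/2+2\le n$. As $o^*,y^*\in C^\infty$, part (ii)
applies to these two sites in both orders. Therefore
$P(g(o)>(5n)^{d+1})\le C\exp(-cn)$.
\end{proof}

Put $n_M=\lceil(\log M)^2\rceil$. Proposition~\ref{prop:good} and the
Borel--Cantelli lemma also show that, almost surely,
\begin{equation}\label{eq:allgood}
\text{for all large integers $M$, every site of $B(2M)$ is $n_M$-good.}
\end{equation}

\subsection{Travel times and radial limits}

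\begin{proposition}\label{prop:radial}
There is a deterministic function $\mu:\R^d\to[0,\infty)$, which is Lipschitz,
convex and positively homogeneous, such that $\htau(o,kz)/k\to\mu(z)$ almost surely
as $k\to\infty$, for every $z\in\Z^d$. Moreover $\mu(x)\ge\|x\|/(6d\lambda)$ for
all $x\in\R^d$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
The triangle inequality gives $E\,\htau(o,z)\le L\|z\|$, where
$L=d\,E(g(o))<\infty$. The shift by any $z\ne o$ is ergodic, so Kingman's theorem
gives the convergence, with $\mu(z)=\lim_kE\,\htau(o,kz)/k$. This formula shows
that, for $y,z\in\Z^d$ and integers $k\ge0$,
\[
\mu(kz)=k\mu(z),\qquad \mu(y+z)\le\mu(y)+\mu(z),\qquad
|\mu(y)-\mu(z)|\le L\|y-z\|.
\]
Hence $\mu$ extends to $\Q^d$ by homogeneity and to $\R^d$ by continuity. The
extension is $L$-Lipschitz, positively homogeneous and subadditive, thus convex.

Let $\kappa=1/(6d\lambda)$. The probability that some self-avoiding path of $k$
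bonds from a given site has passage time at most $\kappa k$ is bounded by
$(2d)^k(\lambda\kappa k)^k/k!=(k/3)^k/k!$, which is summable. So, almost surely,
for every $x$ we have $\tau(x,y)\ge\kappa\|y-x\|$ for all but finitely many $y$.
Take $x=o^*$ and $y=(kz)^*$ with $z\ne o$. Since $\|(kz)^*-kz\|/k\to0$ by
\eqref{eq:allgood}, we get $\mu(z)\ge\kappa\|z\|$, and this bound extends to
$\R^d$.
\end{proof}

It follows that
\begin{equation}\label{eq:D}
D=\{x\in\R^d:\mu(x)\le1\}
\end{equation}
is compact and convex, and that $o$ is in its interior.

\subsection{Asymptotic shape for $\htau$}

\begin{theorem}\label{th:uniform}
Let $\Delta_M=\max_{z\in B(M)}|\htau(o,z)-\mu(z)|$. Then $\Delta_M/M\to0$ almost
surely.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
The function $f=\htau(o,\cdot)$ satisfies $|f(x)-f(y)|\le g(x)$ when $x\sim y$.
Extend it to $\R^d$ by multilinear interpolation in each unit cube. Inside such a
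cube, each partial derivative of $f$ is a convex combination of increments along
edges, so it is bounded by the maximum of $g$ over the vertices. The functions
$f_M(u)=f(Mu)/M$ therefore satisfy, for a constant $C'_d$,
\[
\int_Q|\nabla f_M|^{2d}=\frac1{M^d}\int_{[-M,M]^d}|\nabla f|^{2d}
\le\frac{C'_d}{M^d}\sum_{x\in B(M)}g(x)^{2d}.
\]
By Lemma~\ref{lem:moments} and Wiener's theorem, the right side is almost surely
bounded in $M$. By Morrey's inequality, the sequence $(f_M)$ is then
equicontinuous on $Q$.

Let $u=z/k\in Q$, with $z\in\Z^d$ and an integer $k\ge1$, and let
$j=\lfloor M/k\rfloor$. As $M\to\infty$, the points $jz/M\in Q$ tend to $u$, and
by Proposition~\ref{prop:radial}
\[
f_M(jz/M)=\htau(o,jz)/M\longrightarrow\mu(z)/k=\mu(u).
\]
By equicontinuity, $f_M\to\mu$ at every rational point of $Q$, and hence uniformly
on $Q$.
\end{proof}

\subsection{Asymptotic shape for the epidemic}

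It remains to pass from $\htau$ to $\tau$.

\begin{lemma}\label{lem:tau}
Almost surely, if $\Cout_o$ is infinite, then $\tau(o,z)/\mu(z)\to1$ as
$\|z\|\to\infty$ with $z\in\Cout_o$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tau}]
If $x$ is $n$-good, Definition~\ref{def:good} applied to $x$ and $x^*$ gives
\begin{equation}\label{eq:star}
\begin{aligned}
\Cout_x\not\subset B_x(2n)\ &\Longrightarrow\ \tau(x,x^*)\le(5n)^{d+1},\\
\Cin_x\not\subset B_x(2n)\ &\Longrightarrow\ \tau(x^*,x)\le(5n)^{d+1}.
\end{aligned}
\end{equation}
When both premises hold, $x\to x^*\to x$, so that $x\in C^\infty$.

Let $z\in\Cout_o$, $M=\|z\|$ and $n=n_M$. Assume $M$ so large that $M>4n+2$ and
that \eqref{eq:allgood} applies. The first line of \eqref{eq:star} at $o$ and the
second at $z$ yield
\[
\tau(o,z)\le\tau(o,o^*)+\htau(o,z)+\tau(z^*,z)\le\mu(z)+\Delta_M+2(5n)^{d+1}.
\]
Conversely, take any open path from $o$ to $z$. Let $y$ be its first site at
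distance $2n+1$ from $o$, and $y'$ its first site at distance $2n+1$ from $z$.
Then $y$ precedes $y'$. Both sites lie in $B(2M)$, at distance more than $2n$ from
$o$ and from $z$, so both belong to $C^\infty$ by \eqref{eq:star}. The passage
time of the path is thus at least
\[
\tau(y,y')=\htau(y,y')\ge\htau(o,y')-\htau(o,y)
\ge\mu(z)-2L(2n+1)-2\Delta_{2M}.
\]
The last expression does not depend on the path, so it bounds $\tau(o,z)$ from
below. We conclude by Theorem~\ref{th:uniform} and the bound
$\mu(z)\ge M/(6d\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
Let $D$ be given by \eqref{eq:D}. By Lemma~\ref{lem:tau}, all but finitely many
$z\in\Cout_o$ satisfy $(1-\eps)\tau(o,z)\le\mu(z)\le(1+\eps)\tau(o,z)$. For these
sites and every $t$,
\[
\mu(z)\le(1-\eps)t\ \Longrightarrow\ \tau(o,z)\le t\ \Longrightarrow\
\mu(z)\le(1+\eps)t .
\]
For the remaining sites of $\Cout_o$, all three inequalities hold once $t$ is
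large. Since $\Xi_t\cup\Upsilon_t=\{z:\tau(o,z)\le t\}\subset\Cout_o$, this proves
\eqref{eq:shape}.

If $E(T_o^d)<\infty$, then for every $\gamma>0$
\[
\sum_{z\in\Z^d}P(T_z\ge\gamma\|z\|)\le E\big[(1+2T_o/\gamma)^d\big]<\infty .
\]
So, almost surely, all the $T_z$ are finite and $T_z/\mu(z)\to0$ as
$\|z\|\to\infty$. The previous argument then applies to $\tau(o,z)+T_z$ in place
of $\tau(o,z)$, and gives $(1-\eps)tD\cap\Cout_o\subset\Xi_t$ for large $t$. As
$\Upsilon_t\subset\Cout_o\setminus\Xi_t$, this and \eqref{eq:shape} prove
\eqref{eq:ring}.
\end{proof}

\appendix
\section{}\label{sec:app}

We prove Theorem~\ref{th:slab}. The first step is to set aside a small density of
full stars.

\begin{lemma}\label{lem:base}
There exist $\eta\in(0,1)$ and a \emph{base model}, defined as in
Section~\ref{sec:model} with another rate or another law of the durations, whose
open bonds we call \emph{base bonds}, such that:
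\begin{itemize}
\item[(a)] in the base model, $\Cout_o$ is infinite with positive probability, and
the probability $q$ that a star is empty lies in $(0,1)$;
\item[(b)] if each site is independently given a full star with probability at
most $\eta$, and otherwise keeps its base star, the resulting set of bonds is
stochastically dominated by the set of open bonds.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
We construct base stars $S'_x\subset S_x$, independently for different sites, so
that $P(S_x\text{ is full}\mid S'_x=A)>0$ for each of the finitely many possible
values $A$ of $S'_x$. Conditioning on the base stars then gives (b), for any
$\eta$ smaller than all these probabilities.

If $P(0<T_o<\infty)>0$, pick $\lambda'\in(\lambda_c,\lambda)$ and let $(x,y)$ be a
base bond when $e(x,y)<T_x\lambda'/\lambda$. This is the model with rate
$\lambda'$. Given $T_x\in(0,\infty)$, the variables $e(x,y)$ fall independently in
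each of the intervals $[0,T_x\lambda'/\lambda)$ and $[T_x\lambda'/\lambda,T_x)$
with positive probability. Hence $P(S'_x=A,\ S_x\text{ is full})>0$ for every $A$,
including $A=\emptyset$.

Otherwise we are in the setting of Remark~\ref{rk:site}, with $p>p_c$. Pick
$p'\in(p_c,p)$, keep each full star with probability $p'/p$, and empty the others.
In both cases (a) holds.
\end{proof}

We fix
\[
\eta_0=\eta/1000,\qquad
\alpha\in(0,1]\ \text{ such that }\ q^\alpha\ge1-\eta_0,\qquad
\beta=10^{-3/\alpha}.
\]
A \emph{sprinkling} of a set is a random subset, independent of the base model,
that contains each site independently with probability $\eta_0$. Given $N$, a
\emph{sector} is one of the $s=d2^d$ images of
$\Z^d\cap\big([N,2N]\times[0,2N]^{d-1}\big)$ under permutations and sign changes
of the coordinates. The sectors cover $\{w:N\le\|w\|\le2N\}$. The next lemma finds
a seed, that is, a fully sprinkled box, centered in any prescribed sector.

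\begin{lemma}\label{lem:seed}
There are integers $1\le m\le N$ such that, if $Z$ is a sprinkling of $B(3N)$ and
$F$ is a sector, then with probability at least $1-\beta$ some path of base bonds
contained in $B(2N)$ leads from $B(m)$ to $\{w\in F:B_w(m)\subset Z\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:seed}]
By ergodicity, the base model has almost surely an infinite outgoing cluster.
Choose $m\ge1$ so that some site of $B(m)$ has one with probability at least
$1-\beta^s/2$. On this event, for $N\ge m$, select without looking at $Z$ a base
path from $B(m)$, stopped at its first site of norm $2N$. It visits sites $w_j$ of
norms $N+j(2m+1)$, for $0\le j\le N/(2m+1)$, and the boxes $B_{w_j}(m)$ are
disjoint. The probability that none of them is contained in $Z$ is at most
\[
\big(1-\eta_0^{|B(m)|}\big)^{N/(2m+1)},
\]
which is below $\beta^s/2$ for large $N$. Thus the event of the lemma fails for
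all $s$ sectors together with probability at most $\beta^s$. The $s$ failures are
decreasing events, and they have the same probability by symmetry. By Harris'
inequality this probability is at most $\beta$.
\end{proof}

Fix these $m$ and $N$. We say that a set $K\subset\Z^d$ \emph{occupies} a site $x$
if it contains $B_z(m)$ for some $z\in B_x(2N)$.

\begin{lemma}\label{lem:step}
Let $y=x\pm N\e_i$, and let $K$ be a deterministic set that occupies $x$ but not
$y$. Let $Z,Z'$ be independent sprinklings of $B_x(5N)$. Call a bond \emph{usable}
if it starts in $Z\cup Z'$, or if it is a base bond starting outside $K$. Let
$K^+$ consist of $K$ and of the sites reached from $K$ by paths of usable bonds
contained in $B_x(5N)$. Then
\[
P(K^+\text{ does not occupy }y)\le10^{-3}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By symmetry, assume $y=x+N\e_1$. Take $z\in B_x(2N)$ with $B_z(m)\subset K$. Since
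$z\notin B_y(2N)$, we have $z_1-y_1\in[-3N,-2N)$. Let $F$ be the sector
$[N,2N]\times I_2\times\dots\times I_d$, where $I_j=[0,2N]$ if $z_j\le y_j$ and
$I_j=[-2N,0]$ otherwise. Checking each coordinate, we find
\[
z+F\subset B_y(2N).
\]
Let $W=\{w\in z+F:B_w(m)\subset Z\}$. If $K^+$ contains a site $w\in W$, then it
contains $B_w(m)$, and so it occupies $y$.

Let $U=B_z(2N)$, and let $V$ be the set of sites from which $W$ is reached by a
base path contained in $U\setminus K$, possibly of length zero. Call
\emph{contacts} the sites of $K\cap U$ adjacent to $V$. Let $J$ be their number if
$W\cap K=\emptyset$, and $J=\infty$ otherwise. The contacts and $J$ are determined
by $Z$ and the base stars outside $K$. If $J=\infty$, or if a contact belongs to
$Z'$, then $K^+$ meets $W$. Hence
\[
P(K^+\text{ does not occupy }y)\le E\big[(1-\eta_0)^J\big].
\]
On the other hand, when $J<\infty$, any base path in $U$ from $B_z(m)$ to $W$
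leaves $K$ for the last time at a contact. There is therefore no such path if all
the contacts have empty base stars, which has conditional probability $q^J$.
Lemma~\ref{lem:seed}, translated by $z$, gives $E(q^J)\le\beta$. By Jensen's
inequality,
\[
E\big[(1-\eta_0)^J\big]\le E\big[q^{\alpha J}\big]\le\beta^\alpha=10^{-3}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slab}]
Let $\Lambda$ be the slab of a square $\Gamma$, which we regard as a copy of the
graph $\{0,\dots,\ell\}^2$. Choose $a,b\in\Gamma$ such that $u\in B_a(5N)$ and $v$
belongs or is adjacent to $B_b(5N)$. To each ordered pair $(x,y)$ of neighbors of
$\Gamma$, attach two sprinklings of $B_x(5N)$, all of them independent. A given
site is concerned by at most $11^2\cdot4\cdot2<1000$ sprinklings. By
Lemma~\ref{lem:base}(b), the base bonds together with all the bonds that start at
a sprinkled site are stochastically dominated by the open bonds.

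\emph{The exploration.} Start from $K_0=B_a(m)$, which occupies $a$. Given
$K_0,\dots,K_k$, take the first pair $(x,y)$, in some fixed order, that has not
been tested yet and is such that $K_k$ occupies $x$ but not $y$. Stop if there is
none. Otherwise \emph{test} this pair: set $K_{k+1}=K_k^+$, using the two
sprinklings attached to it. The test \emph{fails} if $K_{k+1}$ does not occupy
$y$. Since the sets $K_k$ increase, each edge of $\Gamma$ is tested at most once.

To construct $K^+$, one inspects base stars only at sites of $K^+\setminus K$. So
the event that $(K_0,\dots,K_k)$ takes a given value depends only on the base
stars in $K_k$ and on the sprinklings already used. The next test involves neither
of these. By Lemma~\ref{lem:step}, each test fails with conditional probability at
most $10^{-3}$ given the past. Conditioning successively at the times when they
are tested, we see that any $j$ given edges are all tested and all fail with
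probability at most $10^{-3j}$.

\emph{Peierls' argument.} In this paragraph, distances are measured in
$\{0,\dots,\ell\}^2$. Suppose that $b$ is not occupied when the exploration stops.
Every edge between an occupied and an unoccupied site has then been tested and has
failed. These edges contain a minimal set $\Pi$ separating $a$ from $b$ in
$\Gamma$; let $j=|\Pi|$. By planar duality, the duals of the edges of $\Pi$ form a
self-avoiding path or circuit, so $\Pi$ lies in a rectangle of $\Gamma$ of
diameter at most $j$. If $j<\ell$, the complement of this rectangle in $\Gamma$ is
connected, so the rectangle contains $a$ or $b$. Thus $\Pi$ lies within distance
$j$ of $a$ or of $b$, which is also true if $j\ge\ell$. This leaves at most
$2(2j+2)^24^j$ choices for $\Pi$. Therefore $b$ remains unoccupied with
probability at most
\[
\sum_{j\ge1}2(2j+2)^2\,4^j\,10^{-3j}<\frac12 .
\]

\emph{Conclusion.} By the stochastic domination, with probability at least $1/2$
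an open path contained in $\Lambda$ leads from $B_a(m)$ to $B_b(2N)$. If in
addition all the stars in $B_a(5N)\cup B_b(5N)$ are full, then $u\to v$ within
$\Lambda$. A star is full with probability at least $\eta$, so Harris' inequality
gives the theorem with $\delta=\frac12\eta^{2|B(5N)|}$.
\end{proof}

\end{document}
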